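\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm (\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\claim}[1]{\medskip\noindent{\bf (#1)}}

\title[Small separations: a short proof]{A short proof of the DeVos--Mohar theorem on small separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeVos and Mohar proved that in a vertex transitive graph of diameter at least $31(k+1)^2$, a connected set with $k$ boundary vertices that contains at most half of the graph is either small, or is close to an interval in a ring-like structure. We give a short proof of their theorem, for finite and infinite graphs and with no loss in the constants. The blocks of the ring arise as the level sets of an average of distance functions. Finite graphs are reduced to infinite ones by a covering to which every automorphism lifts.
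\end{abstract}

\maketitle

\section{Overview}

A set of vertices in a vertex transitive graph can have a small boundary for two obvious reasons. The set may be small, or the graph may resemble a thickened cycle or line of which the set is a segment. DeVos and Mohar \cite{DM} showed that in graphs of large diameter there is no third reason. This paper gives a short proof of their result, which is Theorem \ref{main} below.

Throughout, $G$ is a simple, connected, locally finite graph with vertex set $V$. It may be finite or infinite.

\subsection*{Local Expansion in Graphs}

The \emph{boundary} $\partial X$ of a set $X\subseteq V$ consists of the vertices outside $X$ with a neighbor in $X$. We write
\[
 \overline X=X\cup\partial X \qquad\text{and}\qquad X^*=V\setminus\overline X .
\]
A set is \emph{connected} if it induces a connected subgraph. Distances and diameters are always measured in $G$, and $B(x,j)$ is the ball $\{y:\dist(x,y)\le j\}$. The \emph{depth} of a finite set $X$ is the largest distance from a vertex of $X$ to $V\setminus X$. Thus $\depth(X)>j$ exactly when $X$ contains a ball of radius $j$.

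Two classical results bound the boundary from below.

\begin{theorem}[Mader \cite{Mad}, Watkins \cite{Wat}]\label{MW}
Let $G$ be vertex transitive of degree $d$. If $A$ is finite and both $A$ and $A^*$ are non-empty, then $|\partial A|\ge\frac23(d+1)$.
\end{theorem}

\begin{theorem}[Babai and Szegedy \cite{BS}]\label{BS}
Let $G$ be vertex transitive. If $A$ is finite and $0<|A|\le\frac12|V|$, then $|A|\le(\diam(A)+1)\,|\partial A|$.
\end{theorem}

The structure theorem needs a few more terms. A \emph{cyclic system} on a vertex transitive graph $G$ is a partition of $V$ into \emph{blocks}, arranged as the vertices of a circuit or of a two-way-infinite path, such that every automorphism of $G$ permutes the blocks and preserves this arrangement. Distances between blocks are measured in the circuit or path, and an \emph{interval} is a finite connected set of its vertices. The graph is \emph{$(s,t)$-ring-like} with respect to the system if all blocks have size $s$ and the ends of each edge lie in blocks at distance at most $t$.

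\begin{theorem}[DeVos and Mohar {\cite[Theorem 1.9]{DM}}]\label{main}
Let $G$ be vertex transitive, and let $A$ be a finite set such that $0<|A|\le\frac12|V|$ and $\overline A$ is connected. Put $k=|\partial A|$. If $\diam(G)\ge31(k+1)^2$, then at least one of the following is true.
\begin{enumerate}
\item $\depth(A)\le k$, $|A|\le2k^3+k^2$, and the degree of $G$ is at most $\frac32k-1$.
\item $G$ is $(s,t)$-ring-like with respect to a cyclic system, where $st\le\frac k2$, and the union $Q$ of the blocks in some interval satisfies $A\subseteq Q$ and $|Q\setminus A|\le\frac12k^3+k^2$.
\end{enumerate}
\end{theorem}

The connectedness of $G$ is implicit in \cite{DM}. It is necessary, as one of two disjoint triangles shows. Our proof gives slightly more than is stated: $31$ can be replaced by $24$, and the last bound by $\frac12(k^3+k^2)$.

Giannoudovardi \cite{Gia} improved the bound on $|A|$ for infinite Cayley graphs, using lemmas from \cite{DM} and giving up the bound on $st$. Recently the work of DeVos and Mohar became an ingredient in the proof by Ma and Zhao \cite{MZ} that finite connected vertex transitive graphs have cycles of linear length. We know of no proof of Theorem \ref{main} other than the original one.

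\subsection*{Structural Properties}

Call a set $X$ \emph{$j$-thick} if it is finite and each of $X$ and $X^*$ contains a ball of radius $j$. Call $G$ \emph{$q$-solid} with respect to a cyclic system if, for each block $B$, the union of the blocks at distance at most $q$ from $B$ is connected. The substance of Theorem \ref{main} lies in the following statement, whose proof is completed in Section \ref{sec:main}.

\begin{theorem}\label{ring}
Let $G$ be vertex transitive with $\diam(G)\ge24(k+1)^2$, and suppose that some $k$-thick set has at most $k$ boundary vertices. Then $G$ is $(s,t)$-ring-like and $q$-solid with respect to a cyclic system, where
\[
 st\le\tfrac k2,\qquad q\ge t,\qquad s(2q+1)\le\tfrac12(k^2+k).
\]
\end{theorem}

\subsection*{Comparison with Earlier Work}

The proof in \cite{DM} has three layers. An uncrossing argument produces a \emph{tube}, a set whose boundary falls into two distant clusters. Translates of an extremal tube are then merged to show that $G$ has two ends or, if $G$ is finite, that a certain voltage cover is vertex transitive and has two ends. Finally, two-ended graphs are analyzed through their minimum separators, with a division into two types, a rearrangement of the blocks, and a delicate estimate of the distances between neighboring blocks.

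We keep the ideas of the first layer. Section \ref{sec:uncross}, the extremal set in Lemma \ref{atom}, and the count that places half of the boundary at each end of a tube are adapted from \cite{DM}. So are the plan of passing to an infinite cover and the use of matchings between blocks. Three changes remove most of the remaining work.

First, our tubes are unions of translates of one set along a geodesic. They are as long as the geodesic allows, so nothing has to be merged.

Second, we use the cover that unfolds all but the short cycles, the \emph{local cover} of Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK}. It is automatically vertex transitive, so we only have to check that it is infinite. The check is a variant of the cutset argument of Babson and Benjamini \cite{BB} and Tim\'ar \cite{Tim}.

Third, the two-ended case is read off from a single height function. Georgakopoulos and Wendland \cite{GW} used a harmonic function with the same symmetry to study two-ended graphs, and Tointon and Yadin \cite{TY} used limits of distance functions to study linear growth. We average distance functions, because this makes the largest step up from a vertex equal to the largest step down. That property leads to the sharp bound on $st$. The distance estimate is replaced by a pigeonhole argument in the style of Morse and Hedlund \cite{MH}.

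No result of \cite{DM} is assumed. Theorems \ref{MW} and \ref{BS} are used, as they are there, only for outcome (i). Beyond these we need Hall's theorem, K\"onig's infinity lemma, and basic facts about coverings.

\section{Uncrossing}\label{sec:uncross}

We will use the following facts without comment. A connected set that avoids $\partial X$ lies in $X$ or in $X^*$. We have $\partial(X^*)\subseteq\partial X$, $X\subseteq X^{**}$ and $(X\cup Y)^*=X^*\cap Y^*$. If a subset of a $k$-thick set contains a ball of radius $j\le k$, then it is $j$-thick.

\begin{lemma}[Uncrossing]\label{uncross}
For finite sets $X,Y\subseteq V$,
\begin{enumerate}
\item $|\partial(X\cap Y)|+|\partial(X\cup Y)|\le|\partial X|+|\partial Y|$,
\item $|\partial(X\cap Y^*)|+|\partial(X^*\cap Y)|\le|\partial X|+|\partial Y|$,
\item $|\partial(X\cap Y)|+|\partial(X\cap Y^*)|\le|\partial X|+2\,|\overline X\cap\partial Y|$.
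\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex counted on a left-hand side lies in $\partial X\cup\partial Y$. A vertex counted twice in (i) has a neighbor in $X\cap Y$ and lies outside $X\cup Y$. One counted twice in (ii) has neighbors in each of $X,X^*,Y,Y^*$. In both cases it lies in $\partial X\cap\partial Y$. In (iii), every vertex counted lies in $\overline X$, and one counted twice has neighbors in $Y$ and in $Y^*$, so it lies in $\partial Y$.
\end{proof}

\begin{lemma}\label{balls}
Let $S\subseteq V$ be finite.
\begin{enumerate}
\item If $C$ is a non-empty connected set whose vertices are all within distance $j$ of $S$, then $\diam(C)<(2j+1)|S|$.
\item Let $G$ be vertex transitive with $\diam(G)\ge4k(2k+1)$. If $X$ is finite, $|X|\le\frac12|V|$, $\partial X\subseteq S$ and $|S|\le2k$, then $X^*$ contains a ball of radius $k$ that avoids $S$.
\end{enumerate}
\end{lemma}

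\begin{proof}
(i) For $x,y\in C$, the function $\dist(x,\cdot)$ takes each of the values $0,\dots,\dist(x,y)$ on $C$. On a ball of radius $j$ it takes at most $2j+1$ values.

(ii) It suffices to find $z\notin X$ with $\dist(z,S)>k$, which is trivial if $G$ is infinite. A geodesic of length $4k(2k+1)$ contains the centers of $4k+1$ disjoint balls of radius $k$. So if $G$ is finite, the balls of radius $k$ centered in $S$ cover less than half of $V$.
\end{proof}

\section{Two-Ended Graphs}

An \emph{axis} of $G$ is a two-way-infinite geodesic $\dots,v_{-1},v_0,v_1,\dots$ such that every vertex is within some fixed distance $r$ of it. The two-ended graphs that we meet will come with an axis, so no theory of ends is required. In this section we prove the following.

\begin{theorem}\label{axis}
A vertex transitive graph with an axis is $(s,t)$-ring-like and $st^2$-solid with respect to a cyclic system, for some $s$ and $t$ such that $V$ can be partitioned into $st$ two-way-infinite paths.
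\end{theorem}

We begin with the height function.

\begin{lemma}\label{height}
If $G$ is vertex transitive and has an axis, then there is a function $h:V\to\RR$ with the following properties.
\begin{enumerate}
\item $|h(x)-h(y)|\le\dist(x,y)$ for all $x,y$.
\item The preimage of every bounded set is finite.
\item For each automorphism $\phi$ there is an isometry $\phi_*$ of $\RR$ such that $h\circ\phi=\phi_*\circ h$.
\item Every vertex $x$ has neighbors of heights $h(x)+1$ and $h(x)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f:V\to\ZZ$ with $\dist(x,v_{f(x)})\le r$ for all $x$ and $f(v_i)=i$ for all $i$. The fibers of $f$ have bounded size, and
\begin{equation}\label{rough}
 \bigl|\dist(x,y)-|f(x)-f(y)|\bigr|\le2r .
\end{equation}
For $n\ge1$, let $\epsilon_n(z)=\sgn f(z)$ if $|f(z)|\le n$, and $\epsilon_n(z)=0$ otherwise. Put $m_n=\sum_z|\epsilon_n(z)|$, so that $m_n\ge2n$, and define
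\[
 h_n(x)=\frac1{m_n}\sum_{z\in V}\epsilon_n(z)\bigl(\dist(z,v_0)-\dist(z,x)\bigr).
\]
Each $h_n$ satisfies (i) and vanishes at $v_0$. As $V$ is countable, a subsequence converges pointwise to a function $h$ satisfying (i).

If $|f(x)|<|f(z)|\le n$, then $\epsilon_n(z)\bigl(|f(z)|-|f(z)-f(x)|\bigr)=f(x)$, so by \eqref{rough} the term indexed by $z$ is within $4r$ of $f(x)$. For fixed $x$, the other non-zero terms are bounded in number and size. Hence $|h-f|\le4r$, which gives (ii).

Now fix an automorphism $\phi$. By \eqref{rough}, applying $\phi$ to $y$ and $z$ changes $|f(y)-f(z)|$ by at most $4r$. It therefore changes both $|f(z)|$ and
\[
 |f(y)|+|f(z)|-|f(y)-f(z)|
\]
by bounded amounts. The displayed quantity is $2\min\{|f(y)|,|f(z)|\}$ when $f(y)$ and $f(z)$ have the same sign, and is $0$ otherwise. So there is $\eta\in\{1,-1\}$ with $\sgn f(\phi z)=\eta\sgn f(z)$ for all but finitely many $z$. Consequently, the number of $z$ with $\epsilon_n(\phi z)\ne\eta\,\epsilon_n(z)$ is bounded independently of $n$. For fixed $x$, substituting $\phi z$ for $z$ gives
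\begin{align*}
 h_n(\phi x)-h_n(\phi v_0)
 &=\frac1{m_n}\sum_z\epsilon_n(\phi z)\bigl(\dist(z,v_0)-\dist(z,x)\bigr)\\
 &=\eta\,h_n(x)+O(1/n).
\end{align*}
In the limit, $h(\phi x)=\eta\,h(x)+h(\phi v_0)$, which is (iii).

By (iii) and transitivity, the difference of heights along an edge takes only finitely many values. So the non-negative numbers $1-h(v_{i+1})+h(v_i)$, $i\in\ZZ$, take only finitely many values. Their sum is at most $8r$, because $|h(v_i)-i|\le4r$. Thus all but finitely many of them vanish, and (iv) holds for some $v_i$. By (iii) it holds for every vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{axis}]
Take $h$ from Lemma \ref{height}, and let the blocks be its non-empty level sets, ordered by height. By properties (ii)--(iv), they form a cyclic system with blocks of a common finite size $s$. By (iv), the set $h(V)$ is invariant under translation by $1$. So every half-open unit interval contains the same number $t$ of its points, and blocks whose heights differ by $1$ are at distance $t$. Now (i) shows that $G$ is $(s,t)$-ring-like. Two claims finish the proof.

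\claim{1} There is a perfect matching between any two blocks $B$ and $B'$ whose heights differ by $1$.

\smallskip
Let $\mathcal K$ be the group of automorphisms that preserve $h$. The stabilizer of a block is transitive on that block, and it acts on $\RR$ by isometries with a common fixed point. So it contains $\mathcal K$ as a normal subgroup of index at most $2$. Hence a non-empty $\mathcal K$-invariant subset of a block has size $s/2$ or $s$.

For $U\subseteq B$, let $U'$ be the set of vertices of $B'$ with a neighbor in $U$. The function $|U|-|U'|$ is supermodular, so the union $U$ of all sets maximizing it is again a maximizer. This $U$ is $\mathcal K$-invariant, and so is $U'$. If $U=B$, then $U'=B'$ by (iv). If $|U|=s/2$, then $U'\ne\emptyset$ by (iv), so $|U'|\ge s/2$. The maximum is therefore $0$, and Hall's theorem proves (1).

\medskip
Choose such a matching for every such pair of blocks. Together they partition $V$ into $st$ two-way-infinite paths, along each of which $h$ increases in steps of $1$. Call these paths \emph{lines}. For $x\in V$ and an integer $j\ge1$, let
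\[
 W(x,j)=\{y:|h(y)-h(x)|\le j\}.
\]
This is the union of the blocks at distance at most $jt$ from the block of $x$, so the next claim says that $G$ is $st^2$-solid.

\claim{2} $W(x,st)$ is connected.

\smallskip
Each line meets $W(x,j)$ in a non-empty path. So the components of $G[W(x,j)]$ determine a partition $\pi(x,j)$ of the set of lines. By (iii), the number $c(j)$ of components does not depend on $x$. If $x$ and $y$ are adjacent, then $\pi(x,j)$ and $\pi(y,j)$ both refine $\pi(x,j+1)$. In particular $c(j+1)\le c(j)$.

Suppose that $c(j+1)=c(j)$. Then $\pi(x,j)=\pi(y,j)$ for adjacent $x$ and $y$, so this partition is the same for all $x$. Each edge $xy$ lies in $W(x,j)$, so no edge joins lines from different classes. As $G$ is connected, $c(j)=1$. Thus $c$ decreases strictly until it reaches $1$. Since $c(1)\le st$, we get $c(st)=1$.
\end{proof}

\section{Tubes}\label{sec:tubes}

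Throughout this section $G$ is vertex transitive, $k$ is the least non-negative integer for which some $k$-thick set has at most $k$ boundary vertices, and $\diam(G)\ge24(k+1)^2$. Since $G$ is connected, $k\ge1$. By minimality,
\begin{equation}\label{least}
 \text{every $(k-1)$-thick set has at least $k$ boundary vertices.}
\end{equation}
We put $r=2k^2+3k$.

\begin{lemma}\label{atom}
For each vertex $x$ there is a $k$-thick set $X_x$ with $|\partial X_x|\le k$ and $B(x,k)\subseteq X_x\subseteq B(x,r-1)$.
\end{lemma}

\begin{proof}
Among the $k$-thick sets with at most $k$ boundary vertices, call those of smallest size \emph{atoms}. An atom $X$ is connected, since a component containing a ball of radius $k$ is another candidate. Also $|X|\le\frac12|V|$, since $X^*$ is a candidate when $G$ is finite.

We claim that two atoms $X,Y$ containing a common ball of radius $k$ are equal. By Lemma \ref{balls}(ii), there are balls $B\subseteq X^*$ and $B'\subseteq Y^*$ of radius $k$ that avoid $\partial X\cup\partial Y$. If one of them lies in $X^*\cap Y^*$, then $X\cup Y$ is $k$-thick. In this case \eqref{least} and Lemma \ref{uncross}(i) give $|\partial(X\cap Y)|\le k$, so $X\cap Y$ is a candidate and $X=Y$. Otherwise $B\subseteq X^*\cap Y$ and $B'\subseteq X\cap Y^*$. These two intersections are then $k$-thick and smaller than an atom, so each has more than $k$ boundary vertices. This contradicts Lemma \ref{uncross}(ii), and the claim follows.

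Suppose that an atom contains a ball of radius $k+1$. Then for each vertex $y$ we can choose an atom containing $B(y,k+1)$. By the claim, adjacent vertices receive the same atom. So this atom is all of $V$, which is absurd.

Every vertex of an atom $X$ is therefore within distance $k+1$ of $\partial X$, and Lemma \ref{balls}(i) gives $\diam(X)<(2k+3)k=r$. Let $X_x$ be any atom containing $B(x,k)$, which exists by transitivity.
\end{proof}

Fix these sets $X_x$, and note that $\overline{X_x}\subseteq B(x,r)$. Their union along a geodesic has boundary only near the two ends.

\begin{lemma}\label{tube}
Let $m\ge2r$, let $v_{-m-2r},\dots,v_{m+2r}$ be a geodesic, and put $Y=\bigcup_{|i|\le m}X_{v_i}$. Then $|\partial Y|\le k$ and
\[
 \partial Y\subseteq B(v_{-m-r},2r)\cup B(v_{m+r},2r).
\]
\end{lemma}

\begin{proof}
For $i\le j$ write $Y(i,j)=X_{v_i}\cup\dots\cup X_{v_j}$. We show by induction on $j$ that $|\partial Y(i,j)|\le k$, the case $j=i$ being known. For $j>i$, the set $Y(i,j-1)\cap X_{v_j}$ contains $B(v_j,k-1)$, so it is $(k-1)$-thick. By \eqref{least} and Lemma \ref{uncross}(i), $|\partial Y(i,j)|\le k+k-k=k$.

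Let $Z=Y(-m-2r,-m)$. Then $Z\cap Y$ contains $B(v_{-m},k)$. Since $r>k$, the set $Z\cap Y^*$ contains $B(v_{-m-2r},k)$. No edge joins these two disjoint sets, so both are $k$-thick. Now \eqref{least} and Lemma \ref{uncross}(iii) give
\[
 2k\le k+2\,|\overline Z\cap\partial Y|.
\]
As $\overline Z\subseteq B(v_{-m-r},2r)$, this ball contains at least $k/2$ vertices of $\partial Y$. By symmetry, so does $B(v_{m+r},2r)$. The two balls are disjoint, so together they contain all of $\partial Y$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We now combine the last two sections to prove Theorem \ref{ring}, and then deduce Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{ring}]
Decreasing $k$ preserves the bound on the diameter and strengthens the conclusion. So we may assume that $k$ is least possible, and use the notation of Section \ref{sec:tubes}.

\medskip
\noindent{\sl Case 1:} $G$ is infinite.

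\smallskip
Every vertex is the midpoint of arbitrarily long geodesics, so K\"onig's lemma gives a two-way-infinite geodesic $(v_i)_{i\in\ZZ}$. For $m\ge2r$, let $Y_m=\bigcup_{|i|\le m}X_{v_i}$. This set contains $v_0$, and by Lemma \ref{tube} its boundary is at distance at least $m-r$ from $v_0$. Hence the sets $Y_m$ exhaust $V$, and the geodesic is an axis.

Apply Theorem \ref{axis}. For large $m$, the finite set $Y_m$ meets each of the $st$ disjoint two-way-infinite paths, so it has two boundary vertices on each. Thus $2st\le|\partial Y_m|\le k$. With $q=st^2$ we have $q\ge t$ and $s(2q+1)=2(st)^2+s\le\frac12(k^2+k)$.

\medskip
\noindent{\sl Case 2:} $G$ is finite.

\smallskip
Call a closed walk \emph{short} if its length is at most $2r$. Let $\Pi$ be the normal subgroup of $\pi_1(G)$ generated by the short closed walks, each joined to the base point by a path. Let $p:\tilde G\to G$ be the corresponding connected covering. By standard covering theory \cite[Section 1.3]{Hat}, short closed walks lift to closed walks, and the deck group is isomorphic to $\pi_1(G)/\Pi$ and acts transitively on each fiber. Every automorphism of $G$ permutes the short closed walks, so it lifts to an automorphism of $\tilde G$. Hence $\tilde G$ is vertex transitive.

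\claim{1} $\tilde G$ is infinite.

\smallskip
Since $12r\le24(k+1)^2$, there is a geodesic $v_{-8r},\dots,v_{4r}$ in $G$. Let $Y=\bigcup_{|i|\le2r}X_{v_i}$. By Lemma \ref{tube}, $\partial Y=L\cup R$ with
\[
 L\subseteq B(v_{-3r},2r)\qquad\text{and}\qquad R\subseteq B(v_{3r},2r).
\]
For a walk $P$, let $\omega(P)$ be the number of its steps from $L$ to $Y$ minus the number of its steps from $Y$ to $L$. If $P$ avoids $L$, then $\omega(P)=0$. If $P$ avoids $R$, then $\omega(P)$ is the number of times it enters $Y$ minus the number of times it leaves. A short closed walk avoids $L$ or $R$, because $\dist(L,R)\ge2r$. So $\omega$ defines a homomorphism $\pi_1(G)/\Pi\to\ZZ$, and it suffices to find a closed walk on which $\omega$ is not zero.

The path $P=v_{-8r}\dots v_{2r}$ avoids $R$, since its vertices in $B(v_{3r},2r)$ lie in $Y$. It starts outside $Y$ and ends inside, so $\omega(P)=1$. Let $D=\diam(G)$. By transitivity there is a vertex $z$ at distance $D$ from $v_{-3r}$. Both ends of $P$ are at distance $5r$ from $v_{-3r}$, so a path from either end to $z$ that meets $L$ has length at least $3r+(D-2r)>D$. Shortest paths from the two ends to $z$ therefore avoid $L$. They complete $P$ to a closed walk with $\omega=1$, which proves (1).

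\claim{2} $\tilde G$ has a $k$-thick set with at most $k$ boundary vertices.

\smallskip
Let $p(\tilde x)=x$. As short closed walks lift to closed walks, $p$ is injective on $B(\tilde x,r)$. So it maps $B(\tilde x,j)$ bijectively onto $B(x,j)$ for every $j\le r$. The set $\tilde X=B(\tilde x,r)\cap p^{-1}(X_x)$ therefore lies between $B(\tilde x,k)$ and $B(\tilde x,r-1)$, and $p$ maps $\partial\tilde X$ injectively into $\partial X_x$. By (1), $\tilde X$ is $k$-thick. This proves (2).

\medskip
The theorem is already proved for infinite graphs, so $\tilde G$ has a cyclic system $(B_i)_{i\in\ZZ}$ with parameters $s,t,q$ as required. Deck transformations permute its blocks and are transitive on fibers. Hence any two of the sets $p(B_i)$ are equal or disjoint. Join $p(B_i)$ to $p(B_{i+1})$ whenever they differ. The resulting graph $H$ is finite and connected. Its degrees are at most $2$, because deck transformations preserve adjacency of blocks.

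Since automorphisms lift, those of $G$ act on $H$, and they do so transitively. So the sets $p(B_i)$ have a common size $s'\le s$. There are at least $|V|/s\ge3$ of them, so $H$ is a circuit, and we have a cyclic system on $G$. Every edge of $G$ lifts, so $G$ is $(s',t)$-ring-like. The union of the blocks within distance $q$ of $p(B_i)$ is the image of the connected set $B_{i-q}\cup\dots\cup B_{i+q}$, so $G$ is $q$-solid. The required inequalities hold for $s'$ because they hold for $s$.
\end{proof}

\begin{lemma}\label{interval}
Let $G$ be $(s,t)$-ring-like and $q$-solid with respect to a cyclic system, where $q\ge t$. If $A$ is finite and non-empty and $\overline A$ is connected, then the union $Q$ of the blocks in some interval satisfies $A\subseteq Q$ and $|Q\setminus A|\le s(2q+1)\,|\partial A|$.
\end{lemma}

\begin{proof}
Let $J$ be the set of blocks within distance $q$ of a block that meets $\overline A$. Since $\overline A$ is connected and $q\ge t$, this is an interval. Suppose that $B\in J$ is not contained in $A$. The union of the blocks within distance $q$ of $B$ is connected, and it lies neither in $A$ nor in $A^*$, so it meets $\partial A$. Hence there are at most $(2q+1)|\partial A|$ such blocks $B$.
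\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use only that $\diam(G)\ge24(k+1)^2$. By Lemma \ref{balls}(ii), $A^*$ contains a ball of radius $k$.

Suppose that $\depth(A)\le k$. Then every vertex of $\overline A$ is within distance $k$ of $\partial A$, so $\diam(A)+1\le(2k+1)k$ by Lemma \ref{balls}(i). Theorem \ref{BS} gives $|A|\le2k^3+k^2$, and Theorem \ref{MW} bounds the degree. This is outcome (i).

Otherwise $A$ is $k$-thick. Theorem \ref{ring} and Lemma \ref{interval} then give outcome (ii), with $|Q\setminus A|\le\frac12(k^3+k^2)$.
\end{proof}

\begin{remark}
Theorem \ref{MW} is usually stated for finite graphs, so we record the usual argument for infinite $G$. Choose a finite non-empty set $X$ with $\lambda=|\partial X|$ least, and then with $|X|$ least. By Lemma \ref{uncross}(i), distinct images of $X$ under automorphisms are disjoint. Suppose that an image $Y$ meets $\partial X$ but is not contained in it. Then $Y\cap X^*$ has more than $\lambda$ boundary vertices, all in $(\partial Y\setminus X)\cup(Y\cap\partial X)$, so $|Y\cap\partial X|>|X\cap\partial Y|$. In particular $X$, which meets $\partial Y$, is not contained in $\partial Y$. By symmetry the reverse inequality also holds, a contradiction. So $\partial X$ is a union of images of $X$. It is not a single image $Y$, since $X\cup Y$ would then have empty boundary. Hence $|X|\le\lambda/2$ and $d+1\le|X|+\lambda\le\frac32\lambda$.
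\end{remark}

\end{document}
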